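\documentclass[11pt]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ii}{\mathrm i}
\newcommand{\vac}{|0\rangle}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\sD}{\mathscr D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
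\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Integrability of Kondo defects]{Quantum monodromy matrices of current algebras and integrability of Kondo defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We renormalize the path-ordered exponential of Kac--Moody currents, at every level and to all orders in the coupling, so that it is group-like for the coproduct of the Yangian.
It then satisfies the RTT relation, although the current algebra is not ultralocal, and the renormalization group acts on it exactly by shifting the spectral parameter.
Taking traces on a circle, we prove to all orders the conjectures of Gaiotto, Lee and Wu that chiral Kondo defects, with one or several channels, commute and obey the Hirota relation.
Commutativity and fusion hold for every simple Lie algebra and all finite-dimensional modules over its Yangian.
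\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A \textit{Kondo defect} is the line operator obtained by coupling a spin to the chiral currents of a two-dimensional conformal field theory.
Let $V$ be a representation of a simple Lie algebra $\g$ with orthonormal basis $t_\mu$, and let $\cJ^\mu_1,\dots,\cJ^\mu_N$ be commuting copies of the $\g$-currents, of levels $k_1,\dots,k_N$.
Wrapped on a circle, the defect is formally
\begin{equation}\label{eq:formal}
 T_V=\tr_V \mathrm{P}\exp\Bigl(\frac1{2\pi\ii}\oint\sum_{j=1}^N\gamma_j\,t_\mu\,\cJ_j^\mu(x)\,dx\Bigr).
\end{equation}
The goal of this paper is to prove that these operators are the transfer matrices of a quantum integrable system, to all orders in the couplings $\gamma_j$.

The integrals in \eqref{eq:formal} diverge, and the renormalized operator depends on a scale $e^\theta$.
For $\g=\mathfrak{sl}_2$, write $T_j[\theta]$ for the operator of spin $j$.
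Gaiotto, Lee and Wu conjectured that
\begin{gather}
 \bigl[T_j[\theta],T_{j'}[\theta']\bigr]=0,\label{eq:conj1}\\
 T_j\bigl[\theta+\tfrac{\ii\pi}2\bigr]\,T_j\bigl[\theta-\tfrac{\ii\pi}2\bigr]=1+T_{j-\frac12}[\theta]\,T_{j+\frac12}[\theta]\label{eq:conj2}
\end{gather}
in a suitable renormalization scheme, both for one channel and, along each trajectory of the renormalization group, for several \cite[(1.4), (1.5), (1.9)]{GLW}.
For other $\g$, four-dimensional Chern--Simons theory predicts an integrable trajectory whenever $V$ extends to the Yangian, and they asked for a perturbative explanation within the Kondo problem \cite[\S1.3]{GLW}.
In \cite{GLVW} the same operators are proposed as the non-local Hamiltonians of the affine Gaudin models of Feigin and Frenkel \cite{FF}.

To our knowledge, only low orders have been treated so far.
Bachas and Gaberdiel renormalized \eqref{eq:formal} through fourth order \cite{BG}.
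The conjectures were tested in the first orders in \cite[Appendix E]{GLW}, and the first non-local charges were studied again by Lacroix and Molines \cite{LM}.
Alekseev and Monnier constructed the operator exactly at the conformal value of the coupling, where no spectral parameter is left \cite{AM}.
The analogous relations for defects perturbed by relevant fields go back to Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ}; see also \cite{Ru}.

One would like to deduce \eqref{eq:conj1} and \eqref{eq:conj2} from an RTT relation for the exponential itself.
The obstacle is the term $k\,\delta'(x-y)$ in the commutator of two currents.
Because of this \textit{non-ultralocal} term, even the Poisson bracket of two classical monodromy matrices with common endpoints is ambiguous \cite{Ma}.
We avoid endpoints by letting the coupling be a smooth, compactly supported function $\gamma(x)$.
The spectral parameter then acts on the values of this function by a nonlinear flow.
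Let $Y$ be the Yangian of $\g$, with coproduct $\Delta$ and shift automorphisms $\tau_u$.

\begin{thm*}[See Theorems \ref{thm:existence} and \ref{thm:RG}]
For arbitrary complex levels there is a renormalized path-ordered exponential $M[\gamma]$, with coefficients in $Y$, such that
\[
 \Delta M[\gamma]=M[\gamma]^{(1)}M[\gamma]^{(2)}.
\]
There is a formal flow $\Phi_u(\gamma)_j=\gamma_j-u\gamma_j^2+\cdots$ on the space of couplings with $\tau_uM[\gamma]=M[\Phi_u\circ\gamma]$.
A change of scale by $e^\theta$ acts on $M$ as $\tau_u$, where $u=h^\vee\theta/2\pi\ii$.
\end{thm*}

The RTT relation follows at once.
The last assertion is the counterpart of the framing anomaly of \cite{CWY}, whose role in the Hirota relation was anticipated in \cite{GLW}.
After taking a trace, the coupling can be made constant around a circle.

\begin{thm*}[See Theorems \ref{thm:main} and \ref{thm:sl2}]
On every positive-energy module, $V\mapsto T_V$ is a ring homomorphism from the Grothendieck ring of finite-dimensional $Y$-modules to power series in the couplings with operator coefficients.
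The operators $T_V[\theta]$ commute for all $V$ and $\theta$.
For $\g=\mathfrak{sl}_2$, the relations \eqref{eq:conj1} and \eqref{eq:conj2} hold for any number of channels and any levels.
\end{thm*}

We use renormalization in the sense of Epstein and Glaser \cite{EG}.
At each order, the failure of $M$ to be group-like is a local field of dimension at most one, so it transforms in copies of the trivial and adjoint representations.
It is also a $2$-cocycle for the coalgebra $Y$.
By a theorem of Garland \cite{Ga}, neither representation occurs in the second cohomology, so a counterterm removes the failure.
Excluding an anomaly by listing the fields of low dimension goes back to L\"uscher \cite{Lu}, and was used for Yangian charges by Bernard \cite{Be}.
Obstruction theory in the cobar complex is a method of Drinfeld \cite{Dr2}.

All our results concern formal power series.
We do not address their convergence, the comparison with a mode cutoff, or the further conjectures of \cite{GLW,GLVW} on the spectrum and on the closed form of the multichannel flow.

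\subsection*{Conventions}
\begin{itemize}
\item The invariant form on $\g$ gives long roots square length $2$.
Repeated indices $\mu,\nu$ are summed, and $\Omega=t_\mu\otimes t_\mu$.
The Casimir $t_\mu t_\mu$ acts on $\g$ by $2h^\vee$; equivalently, $[t_\mu,t_\nu]\otimes[t_\mu,t_\nu]=-2h^\vee\Omega$.
\item The space of couplings is a finite-dimensional commutative unital $\C$-algebra $\Lambda$ with a linear form $k$.
We put $\fa=\g\otimes\Lambda$ and $\kappa(tr,t'r')=(t,t')k(rr')$.
The current algebra is
\[
 [a_{(m)},b_{(n)}]=[a,b]_{(m+n)}+m\,\delta_{m+n,0}\,\kappa(a,b),\qquad a,b\in\fa .
\]
The case of $N$ channels is $\Lambda=\C^N$, $k(r)=\sum k_jr_j$.
Other algebras $\Lambda$ give Takiff currents.
\item A \textit{positive-energy module} is a module $\cH=\bigoplus_{d\geq0}\cH_d$ with $a_{(m)}\cH_d\subset\cH_{d-m}$.
We write $L_0$ for the grading operator and $\Pi_d$ for the projection to $\cH_d$.
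\item For a finite set $X$, \textit{the diagonal} of $\R^X$ is the line on which all coordinates agree, and $\delta_X$ is the pushforward of the function $1$ from this line.
Translations always move all coordinates by the same amount.
\item The facts about $Y$ that we use are stated in Appendix \ref{app}.
\end{itemize}

\section{Admissible distributions and products of currents}\label{s:adm}

We first describe a class of distributions in which the terms of a path-ordered exponential can be constructed and multiplied.
As in the theory of vertex algebras, we record an operator by its action on the vacuum.
Other modules enter only in Section \ref{s:circle}.

\subsection{Admissible distributions}

Let $\cV=\bigoplus_{w\geq0}\cV_w$ be the vacuum module, so that $\cV_0=\C\vac$ and $\cV_1\cong\fa$, and let $L_{-1}$ be its translation operator.
The fields $a(x)=\sum a_{(m)}x^{-m-1}$ satisfy $(x-y)^2[a(x),b(y)]=0$.
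For disjoint finite sets $I,J$ and $\ba=\bigotimes_{j\in I}a_j\in\fa^{\otimes I}$, put
\[
 p_I=\prod_{\{j,l\}\subset I,\ j\neq l}(x_j-x_l)^2,\qquad
 q_{I,J}=\prod_{j\in I,\ l\in J}(x_j-x_l)^2,\qquad
 N(\ba)=p_I\prod_{j\in I}a_j(x_j).
\]
The formal series $N(\ba)$ does not depend on the order of the fields.
Hence $N(\ba)\vac$ has no negative powers of any variable, and its component in $\cV_w$ is a homogeneous polynomial of degree $w+|I|(|I|-2)$.
For $\bb\in\fa^{\otimes J}$ we have
\begin{equation}\label{eq:NN}
 N(\ba\otimes\bb)=q_{I,J}N(\ba)N(\bb)=q_{I,J}N(\bb)N(\ba).
\end{equation}

A distribution $\omega$ is \textit{almost homogeneous of degree $d$} if a power of $\sum x_j\partial_j-d$ annihilates it.
Equivalently, $e^{-d\theta}\omega(e^\theta x)$ is a polynomial in $\theta$.
Let $\sD_d(X)$ be the space of translation-invariant distributions on $\R^X$ with this property.

\begin{defn}
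A sequence $A=(A^w)_{w\geq0}$ of $\cV_w$-valued distributions on $\R^X$ is \textit{admissible} if it is a finite sum of terms
\begin{equation}\label{eq:gen}
 \omega\,N(\ba)\vac,\qquad I\subset X,\quad \ba\in\fa^{\otimes I},\quad \omega\in\sD_d(X),\quad d=-|X|-|I|(|I|-2).
\end{equation}
We call such a sum a \textit{presentation} of $A$, and denote the space of admissible distributions by $\cA(X)$.
In particular $\cA(\emptyset)=\C$.
\end{defn}

The action of $\g$ on $\cV$ induces a locally finite action on $\cA(X)$.
Each component $A^w$ is almost homogeneous of degree $w-|X|$, and
\begin{equation}\label{eq:transl}
 \textstyle\sum_j\partial_jA^w=L_{-1}A^{w-1}.
\end{equation}
We define the \textit{change of scale} by
\[
 (D_\theta A)^w(x)=e^{(|X|-w)\theta}A^w(e^\theta x).
\]
In \eqref{eq:gen} it replaces $\omega$ by $e^{-d\theta}\omega(e^\theta x)$.
Thus $D_\theta A$ is admissible and polynomial in $\theta$, and it makes sense for complex $\theta$.

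Let $\cL(X)\subset\cA(X)$ be the subspace of \textit{local} elements, meaning those supported on the diagonal.

\begin{lem}\label{lem:local}
For $X\neq\emptyset$, the space $\cL(X)$ is spanned by $\partial_j\delta_X\vac$ and $\delta_X\,a(x_j)\vac$, where $j\in X$ and $a\in\fa$.
As a $\g$-module it is the sum of $\fa$ and a finite-dimensional trivial module.
\end{lem}

\begin{proof}
The listed elements are admissible.
Let $A$ be local, and let $A^w$ be its lowest nonzero component.
It is translation invariant by \eqref{eq:transl}, so it is a combination of derivatives of $\delta_X$.
A derivative of order $m$ has degree $1-|X|-m$, so $m=1-w$.
Hence $w\leq1$.
By subtracting listed elements we can remove first $A^0$ and then $A^1$, and what remains must be zero.
\end{proof}

We will use the following standard extension theorem, applied to the quotient of $\R^X$ by translations.

\begin{lem}[{\cite[Lemma 4.1]{HW}, \cite[\S3]{DF}}]\label{lem:extend}
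An almost homogeneous distribution on $\R^m\setminus\{0\}$ extends to an almost homogeneous distribution on $\R^m$ of the same degree.
\end{lem}

\subsection{Products}

The operator product of currents involves the boundary values $(x-y-\ii0)^{-2}$.
To multiply these with other distributions, we introduce Schwinger parameters and integrate over positions first, as is done for holomorphic Feynman integrals in \cite{GWW}.
The statement is a variant of Theorem 0 of \cite{EG}.

\begin{lem}\label{lem:bv}
Let $X=X_1\sqcup\dots\sqcup X_r$ and $\omega_b\in\sD_{d_b}(X_b)$.
Let $\Gamma$ be a set of pairs $e=(j,l)$ such that $j$ lies in an earlier block than $l$.
Then
\[
 \omega_1\cdots\omega_r\prod_{e=(j,l)\in\Gamma}(x_j-x_l-\ii\epsilon_e)^{-2},\qquad \epsilon_e>0,
\]
extends to a weakly continuous family of distributions indexed by $\epsilon\in[0,\infty)^\Gamma$.
Its value at $\epsilon=0$ lies in $\sD_d(X)$, where $d=\sum d_b-2|\Gamma|$.
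\end{lem}

\begin{proof}
Put $\omega=\omega_1\otimes\dots\otimes\omega_r$.
We have $(x-\ii\epsilon)^{-2}=-\int_0^\infty s\,e^{-\ii sx-\epsilon s}ds$.
Up to sign, the pairing with a test function $\varphi$ is therefore
\[
 \int_{(0,\infty)^\Gamma}F_\varphi(s)\prod_e s_e\,e^{-\epsilon_es_e}ds_e,\qquad
 F_\varphi(s)=\bigl\langle\omega,\;e^{-\ii\sum s_e(x_j-x_l)}\varphi\bigr\rangle .
\]
Let $b(j)$ be the number of the block containing $j$.
The vector field $Z=\sum_jb(j)\partial_j$ annihilates $\omega$.
Hence
\[
 F_{Z\varphi}(s)=-\ii\,c(s)F_\varphi(s),\qquad c(s)=\sum_es_e\bigl(b(l)-b(j)\bigr)\geq\sum_es_e .
\]
If $\omega$ has order $m$ near $\supp\varphi$, then $F_{Z^n\varphi}(s)=O(|s|^m)$ for every $n$.
So $F_\varphi$ decays faster than any power of $|s|$, and continuity follows by dominated convergence.

The limit is translation invariant.
Rescaling $x$ only rescales $\epsilon$ and multiplies the kernel by a constant.
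Thus the operation $\omega\mapsto e^{-d\theta}\omega(e^\theta x)$ on the limit is obtained by applying the corresponding operations to the $\omega_b$, and the result is polynomial in $\theta$.
\end{proof}

Let $X,X'$ be disjoint, and write $q^\epsilon_{I,J}=\prod_{j\in I,l\in J}(x_j-x_l-\ii\epsilon)^2$ for $I\subset X$, $J\subset X'$.
We define
\begin{equation}\label{eq:prod}
 \bigl(\omega N(\ba)\vac\bigr)\cdot\bigl(\omega'N(\bb)\vac\bigr)
 =\Bigl(\lim_{\epsilon\downarrow0}\frac{\omega\omega'}{q^\epsilon_{I,J}}\Bigr)N(\ba\otimes\bb)\vac .
\end{equation}
By Lemma \ref{lem:bv}, the right-hand side has the form \eqref{eq:gen}.

\begin{prop}\label{prop:prod}
Formula \eqref{eq:prod} defines a product $\cA(X)\otimes\cA(X')\to\cA(X\sqcup X')$ with the following properties.
\begin{enumerate}
\item It is associative, $\g$-equivariant, and compatible with $D_\theta$.
\item $\supp(AB)\subset\supp A\times\supp B$.
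\item $AB=BA$ on the open set where $q_{X,X'}\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose presentations of $A$ and $B$.
Let $A\circ B$ be the sum, over all pairs of terms, of
\[
 \omega\omega'\,(q_{X,X'}/q_{I,J})\,N(\ba\otimes\bb)\vac .
\]
Then $A\circ B=B\circ A$.
The distribution $\omega\omega'/q^\epsilon_{X,X'}$ converges by Lemma \ref{lem:bv}, and $q^\epsilon_{X,X'}/q^\epsilon_{I,J}$ is a convergent family of polynomials.
Hence
\begin{equation}\label{eq:circ}
 AB=\lim_{\epsilon\downarrow0}\,(A\circ B)/q^\epsilon_{X,X'} .
\end{equation}

Take $B=\omega'N(\bb)\vac$ and $A=\sum_\alpha\omega_\alpha N(\ba_\alpha)\vac$.
By \eqref{eq:NN},
\[
 A\circ B=\omega'\sum_\alpha\omega_\alpha\bigl[q_{X,X'}N(\bb)\,N(\ba_\alpha)\vac\bigr].
\]
In a fixed weight $w$, the bracket is a polynomial in all the variables.
The coefficient of a given monomial in the variables indexed by $X'$ is a finite sum $\sum_{w'}Q_{w'}\cdot(N(\ba_\alpha)\vac)^{w'}$.
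Here $Q_{w'}$ is a polynomial on $\R^X$ with values in $\Hom(\cV_{w'},\cV_w)$, and it does not depend on $\alpha$.
After multiplying by $\omega_\alpha$ and summing, this coefficient becomes $\sum_{w'}Q_{w'}A^{w'}$.

So if $A$ vanishes on an open set $U$, then $A\circ B$ vanishes on $U\times\R^{X'}$.
The same holds with $A$ and $B$ exchanged.
By \eqref{eq:circ}, the product is independent of the presentations and satisfies (2) and (3).

The two bracketings of a triple product are iterated limits of one continuous family from Lemma \ref{lem:bv}, so they agree.
Equivariance is clear, and compatibility with $D_\theta$ was noted in the proof of that lemma.
\end{proof}

For example, $N(a\otimes b)=\kappa(a,b)+(x-y)[a,b](y)+O((x-y)^2)$.
So $A=a(x)\vac$ and $B=b(y)\vac$ obey the usual non-ultralocal relation
\begin{equation}\label{eq:comm}
 AB-BA=2\pi\ii\,\delta(x-y)\,[a,b](y)\vac-2\pi\ii\,\kappa(a,b)\,\delta'(x-y)\vac .
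\end{equation}

Finally, a partition $\sigma$ of $X$, viewed as the set of its blocks, defines a partial diagonal $\iota_\sigma\colon\R^\sigma\to\R^X$.
The pushforward $\iota_{\sigma*}$ maps $\cA(\sigma)$ to $\cA(X)$.
Indeed, on a term \eqref{eq:gen} it pushes forward $\omega$ and places each current at any chosen element of its block.
This description also shows that pushforward commutes with $\g$, with $D_\theta$ and with products.

\section{Construction of the quantum monodromy matrix}\label{s:mon}

In this section we construct the group-like exponential, show that it is unique up to a change of couplings, and determine its dependence on the scale.

\subsection{Causal series}

Let $\cB$ be an algebra on which $\g$ acts locally finitely by derivations, such as $Y^{\otimes p}$ or $\End V$.
Let $P$ be a finite-dimensional vector space, and write $\cA(n)=\cA(\{1,\dots,n\})$.
A \textit{$\cB$-valued series with parameters in $P$} is a sequence
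\[
 S_n\in\bigl(\cB\otimes\cA(n)\otimes(P^*)^{\otimes n}\bigr)^{\g\times\mathfrak S_n},\qquad n\geq0 .
\]
By symmetry, $S_X$ is defined for every finite set $X$.
Series form an associative algebra under
\[
 (SS')_X=\sum_{X=I\sqcup J}S_IS'_J .
\]
By polarization, $S$ is determined by the formal sums $S[\gamma]=\sum_n\frac1{n!}\langle S_n,\gamma^{\otimes n}\rangle$, where $\gamma\in C_c^\infty(\R,P)$.

\begin{defn}
A series $S$ is \textit{causal} if $S_0=1$ and, whenever $X=I\sqcup J$,
\[
 S_X=S_IS_J\quad\text{on}\quad U_{I,J}=\{x_j>x_l\text{ for all }j\in I,\ l\in J\}.
\]
It is \textit{causal up to order $n$} if this holds for $|X|\leq n$.
\end{defn}

At pairwise distinct points, a causal series is the ordered product of copies of $S_1$.
A causal series is what we mean by a renormalized path-ordered exponential of $S_1$, and a choice of one is a \textit{renormalization scheme}.
The next lemma is the Epstein--Glaser induction in our setting.

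\begin{lem}\label{lem:causal}
Let $S,S'$ be causal up to order $n\geq1$.
\begin{enumerate}
\item If they take values in commuting subalgebras of $\cB$, then $SS'$ is causal up to order $n$.
\item If they agree in orders below $n$, then $S_n-S'_n$ is local.
\item One can choose $S_{n+1}$ so that $S$ is causal up to order $n+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X=I\sqcup J=X'\sqcup X''$.
By Proposition \ref{prop:prod}(2), on $U_{I,J}$ we have
\[
 S_{X'}S'_{X''}=S_{X'\cap I}\,S_{X'\cap J}\,S'_{X''\cap I}\,S'_{X''\cap J}.
\]
The two middle factors commute there by Proposition \ref{prop:prod}(3).
Summing over $X'$ gives (1).
The sets $U_{I,J}$ with $I,J\neq\emptyset$ cover the complement of the diagonal, which gives (2).

For (3), let $|X|=n+1$.
Two sets $U_{I,J}$ and $U_{I',J'}$ of this cover meet only if $I$ and $I'$ are nested, say $I\subset I'$.
On their intersection both $S_IS_J$ and $S_{I'}S_{J'}$ equal $S_IS_{I'\setminus I}S_{J'}$.
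So the products $S_IS_J$ glue to a distribution $S^\circ$ off the diagonal, invariant under $\g\times\mathfrak S_{n+1}$.

Choose a subordinate partition of unity $\chi_I$ invariant under translations and dilations, so that $S^\circ=\sum\chi_IS_IS_J$.
In a presentation of $S_IS_J$, replace each $\omega$ by an extension of $\chi_I\omega$ given by Lemma \ref{lem:extend}.
The sum over $I$ is an admissible extension of $S^\circ$.
Its projection to the invariants is still an extension of $S^\circ$, and we take this to be $S_{n+1}$.
\end{proof}

Let $f\colon P'\to P$ be a formal map without constant term, $f(\gamma)=\sum_{m\geq1}f_m(\gamma,\dots,\gamma)/m!$, with $f_m$ symmetric and multilinear.
The \textit{change of couplings} $f^*S$ is defined by $(f^*S)[\gamma]=S[f\circ\gamma]$, that is,
\begin{equation}\label{eq:pull}
 (f^*S)_X=\sum_{\sigma}\iota_{\sigma*}S_\sigma\circ\bigotimes_{b\in\sigma}f_{|b|},
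\end{equation}
where $\sigma$ runs over partitions of $X$.
It commutes with products and with $D_\theta$.
It also preserves causality, since only the partitions refining $I\sqcup J$ contribute on $U_{I,J}$.

\subsection{Existence and uniqueness}

For a $Y$-valued series $S$, let $S^{(j)}$ be its image in the $j$-th factor of $Y^{\otimes p}$.
We call $S$ \textit{group-like} if $\Delta S=S^{(1)}S^{(2)}$.

\begin{thm}\label{thm:existence}
There is a causal, group-like, $Y$-valued series $M$ with parameters in $\Lambda$ such that
\[
 M_1(r)=\frac1{2\pi\ii}\;t_\mu\otimes(t_\mu r)(x)\vac,\qquad r\in\Lambda .
\]
\end{thm}

\begin{proof}
Both conditions hold up to order one, since $t_\mu$ is primitive.
Suppose they hold up to order $n-1\geq1$.
By Lemma \ref{lem:causal}(3), choose $M_n$ so that $M$ is causal up to order $n$.
The series $\Delta M$ and $M^{(1)}M^{(2)}$ are then causal up to order $n$, and they agree in lower orders.
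Hence
\[
 E=\bigl(M^{(1)}M^{(2)}-\Delta M\bigr)_n\in(Y^{\otimes2}\otimes W)^\g,\qquad
 W=\bigl(\cL(n)\otimes(\Lambda^*)^{\otimes n}\bigr)^{\mathfrak S_n}.
\]

We compute the triple product in two ways.
Up to order $n$,
\begin{align*}
 \bigl(M^{(1)}M^{(2)}\bigr)M^{(3)}&=(\Delta\otimes1)\bigl(M^{(1)}M^{(2)}\bigr)+E\otimes1
 =(\Delta\otimes1)\Delta M+(\Delta\otimes1)E+E\otimes1,\\
 M^{(1)}\bigl(M^{(2)}M^{(3)}\bigr)&=(1\otimes\Delta)\bigl(M^{(1)}M^{(2)}\bigr)+1\otimes E
 =(1\otimes\Delta)\Delta M+(1\otimes\Delta)E+1\otimes E .
\end{align*}
By associativity and coassociativity, $E$ is a cocycle for the cobar differential $\mathbf d$ of Appendix \ref{app}.

By Lemma \ref{lem:local}, $W$ is a finite sum of trivial and adjoint modules.
Taking invariants is exact on locally finite $\g$-modules, so Proposition \ref{prop:cobar} gives
\[
 H^2\bigl((Y^{\otimes\bullet}\otimes W)^\g\bigr)=\bigl(H^2(Y^{\otimes\bullet})\otimes W\bigr)^\g=0 .
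\]
Thus $E=-\mathbf dc$ for some $c\in(Y\otimes W)^\g$.
Replacing $M_n$ by $M_n+c$ preserves causality, because $c$ is local, and it replaces $E$ by $E+\mathbf dc=0$.
\end{proof}

We fix such a series and call it the \textit{quantum monodromy matrix}.
For a $Y$-module $(V,\rho_V)$, let $V(u)$ be its pullback by $\tau_u$, and put $M_V(u)=\rho_V\tau_uM$.

\begin{cor}[RTT relation]\label{cor:RTT}
Let $R(u-v)$ be an $R$-matrix on $V(u)\otimes V'(v)$, so that $R\Delta(y)=\Delta^{\mathrm{op}}(y)R$ for $y\in Y$.
Then
\[
 R(u-v)\,M_V(u)^{(1)}M_{V'}(v)^{(2)}=M_{V'}(v)^{(2)}M_V(u)^{(1)}\,R(u-v).
\]
\end{cor}

\begin{proof}
The two products are the images of $\Delta M$ and $\Delta^{\mathrm{op}}M$.
\end{proof}

\begin{prop}\label{prop:univ}
Let $S$ be a causal, group-like, $Y$-valued series with parameters in any space $P$.
Then $S=f^*M$ for a unique formal map $f\colon P\to\Lambda$.
\end{prop}

\begin{proof}
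Suppose $f_1,\dots,f_{n-1}$ are chosen so that $S$ and $f^*M$ agree below order $n$.
Their difference in order $n$ is local by Lemma \ref{lem:causal}(2).
Since both series are group-like, its coefficients are primitive in $Y$, and hence lie in $\g$ by Proposition \ref{prop:cobar}.
By Lemma \ref{lem:local},
\[
 (\g\otimes\cL(n))^\g=\{\iota_*M_1(r):r\in\Lambda\}\cong\Lambda,
\]
where $\iota$ is the embedding of the diagonal.
In order $n$, the map $f_n$ enters \eqref{eq:pull} only through the term $\iota_*M_1\circ f_n$.
So exactly one choice of $f_n$ removes the difference.
\end{proof}

\subsection{The renormalization group and the spectral parameter}

The series $\tau_uM$ and $D_\theta M$ are causal and group-like, and their first-order terms are $M_1$.
Proposition \ref{prop:univ} gives formal automorphisms $\Phi_u,\Psi_\theta$ of $\Lambda$, tangent to the identity, with
\begin{equation}\label{eq:flows}
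 \tau_uM=\Phi_u^*M,\qquad D_\theta M=\Psi_\theta^*M .
\end{equation}
The induction in its proof shows that their coefficients are polynomials in $u$ and $\theta$.
The operations $\tau_u$ and $D_\theta$ commute with each other and with changes of couplings.
By uniqueness, $\Phi_u$ and $\Psi_\theta$ are therefore commuting one-parameter groups.
Let $\xi$ and $\beta$ be the formal vector fields that generate them.
The second is the beta function.

\begin{thm}\label{thm:RG}
We have $\xi(\gamma)=-\gamma^2+O(\gamma^3)$ and $\beta=\frac{h^\vee}{2\pi\ii}\,\xi$.
Consequently
\[
 D_\theta M=\tau_{h^\vee\theta/2\pi\ii}\,M .
\]
\end{thm}

\begin{proof}
We first compute the quadratic terms.
Evaluate all second-order terms on $(r,r')$, and put
\[
 A_\mu=(t_\mu r)(x)\vac,\qquad B_\mu=(t_\mu r')(y)\vac,\qquad
 K=\frac{\delta(x-y)}{2\pi\ii}\;t_\mu\otimes(t_\mu rr')(y)\vac .
\]
By \eqref{eq:pull}, a map $f$ tangent to the identity has quadratic term $c\gamma^2$ if and only if $(f^*M)_2-M_2=2cK$.

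The group-like condition in order two reads
\[
 \bar\Delta M_2=(2\pi\ii)^{-2}\,t_\mu\otimes t_\nu\otimes(A_\mu B_\nu+B_\mu A_\nu),
\]
where $\bar\Delta y=\Delta y-y\otimes1-1\otimes y$.
The part that is symmetric in the two factors of $Y$ is $\bar\Delta$ of an element with coefficients in $U(\g)$.
By \eqref{eq:comm}, the skew part is
\[
 \frac{\delta(x-y)}{2\pi\ii}\;t_\mu\otimes t_\nu\otimes([t_\mu,t_\nu]rr')(y)\vac .
\]
Let $\hat K$ be $K$ with its first factor $t_\mu$ replaced by the Yangian generator $\hat t_\mu$.
Since $\bar\Delta\hat t_\mu\otimes t_\mu=-\frac12\,t_\mu\otimes t_\nu\otimes[t_\mu,t_\nu]$, the skew part equals $-2\bar\Delta\hat K$.
The kernel of $\bar\Delta$ is $\g$, so $M_2+2\hat K$ has coefficients in $U(\g)$.
Therefore $\tau_uM_2-M_2=-2uK$, and $\xi(\gamma)=-\gamma^2+O(\gamma^3)$.

For $x\neq y$, causality gives
\[
 M_2=\tfrac12(2\pi\ii)^{-2}\bigl(t_\mu t_\nu+t_\nu t_\mu+\sgn(x-y)[t_\mu,t_\nu]\bigr)\otimes A_\mu B_\nu .
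\]
The weight-one component of $A_\mu B_\nu$ is $[t_\mu,t_\nu]rr'/(x-y)$.
So the weight-one component of $M_2$ is
\[
 -\frac{h^\vee}{(2\pi\ii)^2}\,\frac{t_\mu\otimes t_\mu rr'}{|x-y|}
\]
off the diagonal.
On all of $\R^2$ it is translation invariant and almost homogeneous of degree $-1$.
Any such extension of $1/|x|$ differs by a multiple of $\delta$ from $\omega=\frac d{dx}(\sgn(x)\log|x|)$, and $e^\theta\omega(e^\theta x)=\omega+2\theta\delta$.
Thus $D_\theta M_2-M_2$ and $-2\frac{h^\vee\theta}{2\pi\ii}K$ have the same weight-one component.
This component determines the quadratic term of $\Psi_\theta$, so $\beta(\gamma)=-\frac{h^\vee}{2\pi\ii}\gamma^2+O(\gamma^3)$.

Now $\eta=\beta-\frac{h^\vee}{2\pi\ii}\xi$ commutes with $\xi$.
Suppose that $\eta\neq0$.
Its lowest homogeneous part $\eta_d$ has degree $d\geq3$ and commutes with the vector field $-\gamma^2$.
On the group of units of $\Lambda$, use the coordinate $z=\gamma^{-1}$.
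The field $-\gamma^2$ becomes the constant field $1$, and $\eta_d$ becomes $F(z)=-z^2\eta_d(z^{-1})$.
The rational map $F$ is homogeneous of degree $2-d<0$, regular at $z=1$, and invariant under $z\mapsto z+u$ for $u\in\C$.
Hence
\[
 F(z)=F(z+u)=u^{2-d}F(1+z/u)\longrightarrow0\qquad(u\to\infty).
\]
So $\eta_d=0$, a contradiction.
\end{proof}

\begin{rem}
For $\Lambda=\C$, the coupling used in \cite{BG} is $\lambda=\gamma/2\pi\ii$.
Our leading term $d\lambda/d\theta=-h^\vee\lambda^2$ agrees with \cite[(5.5)]{BG}.
\end{rem}

\section{Transfer matrices on the circle}\label{s:circle}

Fix a positive-energy module $\cH$.
We first transport admissible distributions to an arc of the circle.
A finite set of points always lies in an arc, and this will be enough to define traces on the whole circle.

\subsection{Operators on an arc}

The currents on the circle are
\[
 \cJ^a(x)=\ii\sum_ma_{(m)}e^{-\ii mx}.
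\]
We recall the standard properties of their correlation functions \cite[\S4.5]{FBZ}.
Let $\psi\in\cH$ and $\psi^*\in\bigoplus_d\cH_d^*$.
For $\operatorname{Im}x_1<\dots<\operatorname{Im}x_n$, the series $\langle\psi^*,\cJ^{a_1}(x_1)\cdots\cJ^{a_n}(x_n)\psi\rangle$ converges to a function $G(\ba;x)$.
This function is a Laurent polynomial in the $e^{\ii x_j}$ divided by $\prod_{j<l}(e^{\ii x_j}-e^{\ii x_l})^2$, and it does not depend on the order of the currents.
Its polar parts are given by
\begin{equation}\label{eq:ope}
 \cJ^a(x)\cJ^b(y)\sim\frac{\kappa(a,b)}{(x-y)^2}+\frac{\cJ^{[a,b]}(y)}{x-y}.
\end{equation}
In particular $p_IG(\ba;x)$ is holomorphic where all $|\operatorname{Re}(x_j-x_l)|<2\pi$.
It is the matrix element of a map $N_\cH(\ba;x)\colon\cH\to\prod_d\cH_d$, and each $\Pi_dN_\cH(\ba;x)\psi$ stays in a finite-dimensional space as $x$ varies.

Let $O_X\subset\R^X$ be the open set where all $|x_j-x_l|<2\pi$.
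For $A=\sum_\alpha\omega_\alpha N(\ba_\alpha)\vac$, define a distribution on $O_X$ by
\[
 A_\cH=\sum_\alpha\omega_\alpha\,N_\cH(\ba_\alpha;x).
\]
Term by term, it satisfies
\begin{equation}\label{eq:cov}
 A_\cH(x+c)=e^{\ii cL_0}A_\cH(x)\,e^{-\ii cL_0}.
\end{equation}

\begin{lem}\label{lem:arc}
\begin{enumerate}
\item If $A$ vanishes on a translation-invariant open set $U$, then $A_\cH$ vanishes on $U\cap O_X$.
In particular $A_\cH$ does not depend on the presentation.
\item Let $A\in\cA(X)$ and $B\in\cA(X')$, and let $\varphi,\varphi'$ be test functions on $(c,c+2\pi)^X$ and $(c,c+2\pi)^{X'}$.
Then, in every matrix element,
\[
 (AB)_\cH(\varphi\otimes\varphi')=\lim_{\epsilon\downarrow0}\sum_de^{-\epsilon d}A_\cH(\varphi)\,\Pi_d\,B_\cH(\varphi').
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\psi$ and $\psi^*$.
Define a linear form $\ell$ on $\cV$ by
\[
 \ell\bigl(a_{1(m_1)}\cdots a_{n(m_n)}\vac\bigr)=\frac1{(2\pi\ii)^n}\oint x_1^{m_1}\cdots x_n^{m_n}\,G(\ba;x)\,dx_1\cdots dx_n,
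\]
where the contours are circles with $\pi>|x_1|>\dots>|x_n|$.
Exchanging two adjacent contours and using \eqref{eq:ope} gives the commutation relations of the modes.
The integral vanishes for $m_n\geq0$, since there is no pole inside the innermost contour.
So $\ell$ is well defined.

By construction, $\sum_w\ell\bigl((N(\ba)\vac)^w\bigr)$ is the Taylor series of $p_IG(\ba;x)$ at the origin.
It converges locally uniformly on the polydisc $|x_j|<\pi$.
Hence
\[
 \langle\psi^*,A_\cH\psi\rangle=\sum_w\ell(A^w)\qquad\text{on }(-\pi,\pi)^X .
\]
This proves (1) on the cube.
Its translates cover $O_X$, so (1) follows from \eqref{eq:cov}.

For (2), take $A$ and $B$ as in \eqref{eq:prod}, and let $\psi\in\cH_{d_0}$.
For $\epsilon>0$,
\[
 \sum_de^{-\epsilon(d-d_0)}\langle\psi^*,N_\cH(\ba;x)\Pi_dN_\cH(\bb;y)\psi\rangle
 =\frac{\langle\psi^*,N_\cH(\ba\otimes\bb;x,y+\ii\epsilon)\psi\rangle}{q^\epsilon_{I,J}} .
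\]
Indeed, the right-hand side is $p_I(x)p_J(y)G(\ba\otimes\bb;x,y+\ii\epsilon)$.
As a function of $e^{-\epsilon}$ it is holomorphic on the punctured unit disc, and the left-hand side is its Laurent series.
For fixed $\epsilon$ the series converges locally uniformly for $x,y$ in a complex neighbourhood of the real domain.
We may therefore multiply by $\omega\omega'$ and pair with $\varphi\otimes\varphi'$ term by term.
As $\epsilon\downarrow0$, the numerator converges with all its derivatives, and $\omega\omega'/q^\epsilon_{I,J}$ converges by Lemma \ref{lem:bv}.
The limit is the matrix element of $(AB)_\cH$.
\end{proof}

\begin{rem}
By the lemma, Corollary \ref{cor:RTT} holds for matrix elements in $\cH$ whenever $\gamma$ is supported in an open interval of length $2\pi$.
Products of operators are then defined by Abel summation over the intermediate energy.
\end{rem}

\subsection{Traces}

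Let $V$ be a finite-dimensional $\g$-module, and let $S$ be a causal $\End V$-valued series with parameters in $P$.
The cubes $(c,c+2\pi)^X$ are charts covering the torus $(\R/2\pi\mathbb Z)^X$.

\begin{lem}\label{lem:glue}
The distributions $(\tr S_X)_\cH$ on these charts glue to a distribution $\Theta^S_X$ on the torus.
\end{lem}

\begin{proof}
Since $e^{2\pi\ii L_0}=1$, formula \eqref{eq:cov} shows that $c$ matters only modulo $2\pi$.
Let $c<c'<c+2\pi$.
In the first chart, the overlap is the disjoint union of the sets
\[
 (c',c+2\pi)^I\times(c,c')^J\subset U_{I,J},\qquad X=I\sqcup J .
\]
Passing to the second chart adds $2\pi$ to the coordinates in $J$, and this moves the set into $U_{J,I}$.
By causality and Lemma \ref{lem:arc}(1), the two charts give $(\tr S_IS_J)_\cH$ and $(\tr S_JS_I)_\cH$, respectively.

By Lemma \ref{lem:arc}(2) and \eqref{eq:cov}, the second of these is unchanged when the coordinates in $J$ are moved back by $2\pi$.
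Finally, $\tr S_JS_I=\tr S_IS_J$ on $U_{I,J}$, by Proposition \ref{prop:prod}(3) and cyclicity of the trace.
\end{proof}

\begin{defn}
The \textit{transfer matrix} of $S$ is the formal power series in $\gamma\in P$
\[
 T_S(\gamma)=\sum_{n\geq0}\frac1{n!}\int_{(\R/2\pi\mathbb Z)^n}\Theta^S_n(\gamma,\dots,\gamma).
\]
\end{defn}

By \eqref{eq:cov}, its coefficients commute with $L_0$.
They are therefore endomorphisms of $\cH$ preserving each $\cH_d$.

\begin{prop}\label{prop:trace}
\begin{enumerate}
\item $T_{f^*S}=T_S\circ f$.
\item If $S'$ is a causal $\End V'$-valued series with parameters in $P$, then $T_{S^{(1)}S'^{(2)}}=T_S\,T_{S'}$.
\end{enumerate}
\end{prop}

\begin{proof}
From a presentation we see that $(\iota_{\sigma*}A)_\cH=\iota_{\sigma*}(A_\cH)$.
So \eqref{eq:pull} holds for the distributions $\Theta$ on the torus, and integration gives (1).

The series in (2) is causal by Lemma \ref{lem:causal}(1).
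Let $|X|=n$, and choose a finite partition of unity $\chi_\alpha$ on the circle with supports in arcs shorter than $2\pi/n$.
Any $n$ of these arcs miss some point, so each function $\prod_{j\in X}\chi_{\alpha_j}(x_j)$ is supported in a single chart.
In that chart, apply Lemma \ref{lem:arc}(2) to
\[
 \tr_{V\otimes V'}\bigl(S^{(1)}S'^{(2)}\bigr)_X=\sum_{X=I\sqcup J}(\tr_VS_I)(\tr_{V'}S'_J).
\]
Summing over all choices of the $\alpha_j$ gives
\[
 \int\Theta_X^{S^{(1)}S'^{(2)}}=\sum_{X=I\sqcup J}\lim_{\epsilon\downarrow0}\sum_de^{-\epsilon d}\Bigl(\int\Theta^S_I\Bigr)\Pi_d\Bigl(\int\Theta^{S'}_J\Bigr).
\]
Both factors preserve the grading, so the limit is their composition.
\end{proof}

For a finite-dimensional $Y$-module $V$ we now define the Kondo operators
\[
 T_V(\gamma)=T_{\rho_VM}(\gamma),\qquad T_V[\theta;\gamma]=T_{\rho_VD_\theta M}(\gamma).
\]
For real $\theta$, the second is the same defect placed on a circle of length $2\pi e^\theta$.
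The following is our main result.

\begin{thm}\label{thm:main}
The map $V\mapsto T_V(\gamma)$ is a ring homomorphism on the Grothendieck ring of finite-dimensional $Y$-modules.
Moreover,
\begin{equation}\label{eq:shift}
 T_V[\theta;\gamma]=T_{V(u)}(\gamma)=T_V(\Phi_u(\gamma)),\qquad u=\frac{h^\vee\theta}{2\pi\ii},
\end{equation}
and for all $V,V'$ and all $\theta,\theta'\in\C$,
\[
 \bigl[T_V[\theta;\gamma],\,T_{V'}[\theta';\gamma]\bigr]=0 .
\]
\end{thm}

\begin{proof}
The series $T_V$ depends only on the character $\tr_V\colon Y\to\C$, and it does so linearly.
So it is additive on exact sequences.
Theorem \ref{thm:existence} and Proposition \ref{prop:trace}(2) give $T_{V\otimes V'}=T_VT_{V'}$.
For the trivial module this makes $T_\C$ an idempotent with constant term $1$, so $T_\C=1$.

Formula \eqref{eq:shift} follows from Theorem \ref{thm:RG}, \eqref{eq:flows} and Proposition \ref{prop:trace}(1).
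The modules $V(u)\otimes V'(u')$ and $V'(u')\otimes V(u)$ have the same character by (Y3) of Appendix \ref{app}, which proves commutativity.
\end{proof}

\section{Kondo defects in more detail}\label{s:examples}

We now extract commuting charges from Theorem \ref{thm:main}, compare different schemes, and deduce the conjectures stated in the introduction.

\subsection{Commuting non-local charges}

\begin{cor}\label{cor:charges}
For every $\zeta\in\Lambda$ there is a formal trajectory $\gamma(s)=s+\zeta s^2+O(s^3)$ of the renormalization group such that the Taylor coefficients of all the series $T_V(\gamma(s))$ commute with one another.
If $\Lambda=\C$, then $[T_V(\gamma),T_{V'}(\gamma')]=0$ for independent couplings $\gamma,\gamma'$.
\end{cor}

\begin{proof}
Apply Section \ref{s:mon} to the subalgebra $\C\subset\Lambda$, whose vacuum module is contained in $\cV$.
We obtain a causal group-like series with one parameter $s$.
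Let $b(s)=-s^2+O(s^3)$ generate its spectral flow.
By Proposition \ref{prop:univ} this series is $f^*M$ for some $f(s)=s+O(s^2)$.
By uniqueness, $f$ intertwines the spectral flows, so $\gamma=f$ solves
\[
 \xi(\gamma(s))=b(s)\,\frac{d\gamma}{ds}.
\]
Now write $\gamma(s)=s+\sum_{m\geq2}c_ms^m$.
The coefficient of $s^{m+1}$ in this equation expresses $(m-2)c_m$ in terms of earlier coefficients.
For $m=2$ it does not involve $c_2$, and it holds because it holds for $f$.
So there is a unique solution with $c_2=\zeta$.

Put $F(s)=T_V(\gamma(s))$ and $\tilde F(s)=T_{V'}(\gamma(s))$.
Differentiating $[T_V(\gamma),T_{V'}(\Phi_u(\gamma))]=0$ repeatedly at $u=0$ gives $[F,(b\,\partial_s)^m\tilde F]=0$ for all $m$.
Since $b$ is not a zero divisor, induction gives $[F,\partial_s^m\tilde F]=0$.
Thus $[F(s),\tilde F(s+s')]=0$ as a series in $s$ and $s'$, and all coefficients commute.
For $\Lambda=\C$ the map $s\mapsto\gamma(s)$ is invertible, which gives the last assertion.
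\end{proof}

\begin{rem}
For $\Lambda=\C^N$, $\zeta=(z_1,\dots,z_N)$ and $s=1/z$, the couplings are $\gamma_j=(z-z_j)^{-1}+O(z^{-3})$.
So these trajectories are labelled by the marked points of an affine Gaudin model, as expected in \cite{GLVW}.
\end{rem}

\subsection{Other renormalization schemes}

For the usual Kondo impurities, the counterterms of Theorem \ref{thm:existence} affect the transfer matrix only through the parametrization of the couplings.

\begin{prop}\label{prop:scheme}
Let $V$ be a finite-dimensional $Y$-module that is irreducible over $\g$, and suppose that $\dim\Hom_\g(\g,\End V)=1$.
Let $S$ be any causal $\End V$-valued series with parameters in $\Lambda$ and $S_1=\rho_VM_1$.
Then there is a formal automorphism $f$ of $\Lambda$, tangent to the identity, such that $T_{D_\theta S}(\gamma)=T_V[\theta;f(\gamma)]$ for all $\theta$.
\end{prop}

\begin{proof}
Consider scalar series $c$ whose terms are combinations of the elements $\partial_j\delta_X\vac$.
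Then $(e^c)_X=\sum_\sigma\prod_{b\in\sigma}c_b$ is causal and fixed by $D_\theta$.
Its terms of positive order are total derivatives, so $T_{e^c}=1$.

We claim that $S=e^c\cdot f^*\rho_VM$ for suitable $c$ and $f$.
Suppose this holds below order $n$.
By Lemma \ref{lem:causal}, the difference in order $n$ has coefficients in $(\End V\otimes\cL(n))^\g$.
By Lemma \ref{lem:local}, Schur's lemma and the hypothesis, this space is spanned by the elements $1\otimes\partial_j\delta_X\vac$ and $\iota_*\rho_VM_1(r)$.
The first can be absorbed in $c_n$, and the second in $f_n$.
This proves the claim.
Apply $D_\theta$ and Proposition \ref{prop:trace}.
\end{proof}

\subsection{Example: $\g=\mathfrak{sl}_2$}

The representation $V_j$ of spin $j$ becomes a $Y$-module when the generators $\hat t$ act by zero.
Put $T_j[\theta]=T_{V_j}[\theta;\gamma]$.

\begin{thm}\label{thm:sl2}
For any number of channels and any levels, the operators $T_j[\theta]$ satisfy \eqref{eq:conj1} and \eqref{eq:conj2}.
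If a different scheme is chosen for each spin, both relations hold after a change of couplings.
For one channel, \eqref{eq:conj1} holds in any schemes and for independent couplings.
\end{thm}

\begin{proof}
Commutativity is part of Theorem \ref{thm:main}.
For $j\geq\frac12$, the description of tensor products of evaluation modules in \cite{CP1} gives the relation
\[
 [V_j(\tfrac12)]\,[V_j(-\tfrac12)]=1+[V_{j-\frac12}]\,[V_{j+\frac12}]
\]
in the Grothendieck ring.
Since $h^\vee=2$, formula \eqref{eq:shift} turns the shifts $u\mapsto u\pm\frac12$ into $\theta\mapsto\theta\pm\frac{\ii\pi}2$.
Shifting the relation by $u=\theta/\pi\ii$ and applying Theorem \ref{thm:main} gives \eqref{eq:conj2}.

Every $V_j$ with $j>0$ satisfies the hypothesis of Proposition \ref{prop:scheme}.
That proposition and Corollary \ref{cor:charges} give the remaining assertions.
\end{proof}

\appendix
\section{Yangian background}\label{app}

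The Yangian $Y$ of $\g$ is a Hopf algebra generated by $\g$ and by elements $\hat t$, depending linearly on $t\in\g$, which are usually written $J(t)$.
They satisfy $[t,\hat t']=\widehat{[t,t']}$, together with further relations, and
\[
 \bar\Delta t=0,\qquad \bar\Delta\hat t=\tfrac12[t\otimes1,\Omega],\qquad\text{where }\bar\Delta y=\Delta y-y\otimes1-1\otimes y .
\]
The adjoint action of $\g$ on $Y$ is locally finite.
We use the following results of Drinfeld \cite{Dr1}; see also \cite[Chapter 12]{CP2}, and \cite{GTW} for a proof of the third.

\begin{itemize}
\item[(Y1)] Setting $\deg t=0$ and $\deg\hat t=1$ gives a Hopf algebra filtration with $\operatorname{gr}Y\cong U(\g[v])$.
The map $\Delta-\Delta^{\mathrm{op}}$ lowers the degree by one, and it induces on $\g[v]$ the cobracket
\begin{equation}\label{eq:cobracket}
 tv^m\longmapsto\sum_{p+q=m-1}[t,t_\mu]v^p\otimes t_\mu v^q .
\end{equation}
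\item[(Y2)] The formulas $\tau_u(t)=t$ and $\tau_u(\hat t)=\hat t+ut$ define a one-parameter group of Hopf algebra automorphisms.
\item[(Y3)] There is a series $\mathcal R(u)\in1+u^{-1}Y^{\otimes2}[[u^{-1}]]$ that conjugates $(\tau_u\otimes1)\Delta$ to $(\tau_u\otimes1)\Delta^{\mathrm{op}}$.
Hence, for finite-dimensional modules, the characters of $V(u)\otimes V'$ and $V'\otimes V(u)$ agree as polynomials in $u$.
\end{itemize}

The \textit{cobar complex} is $Y^{\otimes\bullet}$, with differential
\[
 \mathbf dy=1\otimes y+\sum_{j=1}^p(-1)^j\Delta_jy+(-1)^{p+1}y\otimes1,\qquad y\in Y^{\otimes p},
\]
where $\Delta_j$ is the coproduct applied to the $j$-th factor.
It is a complex of $\g$-modules and a dg algebra under concatenation.

\begin{prop}\label{prop:cobar}
The space $H^1(Y^{\otimes\bullet})$ of primitive elements is $\g$.
Neither the trivial nor the adjoint representation occurs in $H^2(Y^{\otimes\bullet})$.
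\end{prop}

\begin{proof}
The filtration of (Y1) is exhaustive and bounded below, so it gives a convergent, multiplicative, $\g$-equivariant spectral sequence.
The cobar cohomology of an enveloping algebra is the exterior algebra of the Lie algebra, with the isomorphism given by antisymmetrization \cite[Proposition 2.2]{Dr2}.
Thus $E_1=\bigwedge^\bullet\g[v]$.
Its differential is a derivation, and on generators it is a nonzero multiple of \eqref{eq:cobracket}.

Pair $\g v^m$ with $\g z^{m+1}$.
Up to sign, \eqref{eq:cobracket} is then dual to the bracket of $\mathfrak n=z\g[z]$.
So $E_2$ is the graded dual of the Lie algebra homology $H_\bullet(\mathfrak n)$.
Since $H_1(\mathfrak n)=\g z$, the space of primitive elements has dimension at most $\dim\g$, and it therefore equals $\g$.

By Garland's theorem \cite{Ga,GL}, the Casimir $t_\mu t_\mu$ acts by $2h^\vee m$ on the part of $H_\bullet(\mathfrak n)$ of degree $m$ in $z$.
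All of $\bigwedge^2\mathfrak n$ has degree $m\geq2$, while the Casimir acts on the trivial and adjoint representations by $0$ and $2h^\vee$.
So neither occurs in $H_2(\mathfrak n)$, and hence neither occurs in $H^2(Y^{\otimes\bullet})$.
\end{proof}

\begin{thebibliography}{GLVW22}

\bibitem[AM07]{AM}
A. Alekseev and S. Monnier, \textit{Quantization of Wilson loops in Wess--Zumino--Witten models}, JHEP 08 (2007), 039.

\bibitem[BG04]{BG}
C. Bachas and M. R. Gaberdiel, \textit{Loop operators and the Kondo problem}, JHEP 11 (2004), 065.

\bibitem[BLZ99]{BLZ}
V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, \textit{Integrable structure of conformal field theory III. The Yang--Baxter relation}, Comm. Math. Phys. 200 (1999), 297--324.

\bibitem[Ber91]{Be}
D. Bernard, \textit{Hidden Yangians in 2D massive current algebras}, Comm. Math. Phys. 137 (1991), 191--208.

\bibitem[CP90]{CP1}
V. Chari and A. Pressley, \textit{Yangians and $R$-matrices}, Enseign. Math. 36 (1990), 267--302.

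\bibitem[CP94]{CP2}
V. Chari and A. Pressley, \textit{A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem[CWY18]{CWY}
K. Costello, E. Witten and M. Yamazaki, \textit{Gauge theory and integrability, I}, ICCM Not. 6 (2018), 46--119.

\bibitem[Dri85]{Dr1}
V. G. Drinfeld, \textit{Hopf algebras and the quantum Yang--Baxter equation}, Soviet Math. Dokl. 32 (1985), 254--258.

\bibitem[Dri90]{Dr2}
V. G. Drinfeld, \textit{Quasi-Hopf algebras}, Leningrad Math. J. 1 (1990), 1419--1457.

\bibitem[DF04]{DF}
M. D\"utsch and K. Fredenhagen, \textit{Causal perturbation theory in terms of retarded products, and a proof of the action Ward identity}, Rev. Math. Phys. 16 (2004), 1291--1348.

\bibitem[EG73]{EG}
H. Epstein and V. Glaser, \textit{The role of locality in perturbation theory}, Ann. Inst. H. Poincar\'e A 19 (1973), 211--295.

\bibitem[FF11]{FF}
B. Feigin and E. Frenkel, \textit{Quantization of soliton systems and Langlands duality}, Adv. Stud. Pure Math. 61 (2011), 185--274.

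\bibitem[FB04]{FBZ}
E. Frenkel and D. Ben-Zvi, \textit{Vertex algebras and algebraic curves}, second edition, American Mathematical Society, 2004.

\bibitem[GLVW22]{GLVW}
D. Gaiotto, J. H. Lee, B. Vicedo and J. Wu, \textit{Kondo line defects and affine Gaudin models}, JHEP 01 (2022), 175.

\bibitem[GLW21]{GLW}
D. Gaiotto, J. H. Lee and J. Wu, \textit{Integrable Kondo problems}, JHEP 04 (2021), 268, arXiv:2003.06694.

\bibitem[Gar75]{Ga}
H. Garland, \textit{Dedekind's $\eta$-function and the cohomology of infinite dimensional Lie algebras}, Proc. Nat. Acad. Sci. USA 72 (1975), 2493--2495.

\bibitem[GL76]{GL}
H. Garland and J. Lepowsky, \textit{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. 34 (1976), 37--76.

\bibitem[GTW21]{GTW}
S. Gautam, V. Toledano Laredo and C. Wendlandt, \textit{The meromorphic $R$-matrix of the Yangian}, in Representation theory, mathematical physics, and integrable systems, Progr. Math. 340, Birkh\"auser, 2021, 201--269.

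\bibitem[GWW25]{GWW}
Z. Gui, M. Wang and B. R. Williams, \textit{Higher-dimensional chiral algebras in the Jouanolou model and free-field realization}, arXiv preprint, 2025.

\bibitem[HW02]{HW}
S. Hollands and R. M. Wald, \textit{Existence of local covariant time ordered products of quantum fields in curved spacetime}, Comm. Math. Phys. 231 (2002), 309--345.

\bibitem[LM26]{LM}
S. Lacroix and A. Molines, \textit{On the integrable structure of the SU(2) Wess--Zumino--Novikov--Witten model}, arXiv:2601.20960.

\bibitem[L\"us78]{Lu}
M. L\"uscher, \textit{Quantum non-local charges and absence of particle production in the two-dimensional non-linear $\sigma$-model}, Nuclear Phys. B 135 (1978), 1--19.

\bibitem[Mai86]{Ma}
J.-M. Maillet, \textit{New integrable canonical structures in two-dimensional models}, Nuclear Phys. B 269 (1986), 54--76.

\bibitem[Run08]{Ru}
I. Runkel, \textit{Perturbed defects and T-systems in conformal field theory}, J. Phys. A 41 (2008), 105401.

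\end{thebibliography}

\end{document}
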